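\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\gd}{\dot\gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=1pt,topsep=3pt}

\begin{document}
\title{\bfseries A short proof of the one-third bound for domination in cubic graphs of girth at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dominating set of a graph $G$ is a set of vertices that meets every closed neighborhood, and $\gamma(G)$ denotes the least size of such a set. Verstra\"{e}te conjectured that $\gamma(G)\le n/3$ whenever $G$ is cubic, has $n$ vertices, and has no cycle of length less than six. Cheng, Shen, and Zhang recently proved this by a long case analysis based on a weighted induction of Dorbec and Henning. We give a short, self-contained proof. It uses the same weights, but runs the induction on a slightly weaker inequality that has no exceptional graphs.
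\end{abstract}

\section{Introduction}\label{sec1}

We consider finite simple graphs and use the terminology of~\cite{BM}. A graph has \emph{girth at least six} if it has no cycle of length three, four, or five, and it is \emph{cubic} if it is $3$-regular. We write $N(v)$ for the set of neighbors of a vertex $v$ and $\delta(G)$ for the minimum degree of $G$. A vertex \emph{dominates} itself and its neighbors. A \emph{bridge} is an edge that lies on no cycle.

The study of domination in cubic graphs was shaped by the following theorem from 1996.

\begin{theorem}[Reed~\cite{Reed}]
If $G$ has $n$ vertices and $\delta(G)\ge3$, then $\gamma(G)\le 3n/8$.
\end{theorem}

Reed proposed $\lceil n/3\rceil$ as the right bound for connected cubic graphs. Kostochka and Stodolsky~\cite{KS05} found counterexamples, and Kelmans~\cite{Kelmans} found $2$-connected ones. For connected cubic graphs on more than eight vertices, the constant $3/8$ was lowered to $4/11$ by Kostochka and Stodolsky~\cite{KS09} and then to $5/14$ by Kostochka and Stocker~\cite{KStocker}.

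More can be said when short cycles are forbidden. L\"owenstein and Rautenbach~\cite{LR} reached $n/3$ for cubic graphs of girth at least $83$. In 2010, Verstra\"{e}te conjectured that girth six is enough (see~\cite{DH}). Girth five is not, as the generalized Petersen graph $P(7,2)$ shows. Dorbec and Henning~\cite{DH} proved the conjecture for graphs without cycles of length seven or eight, and Cheng, Shen, and Zhang removed this restriction.

\begin{theorem}[Cheng, Shen, and Zhang~\cite{CSZ}]\label{thm:main}
If $G$ is a cubic graph with $n$ vertices and girth at least six, then $\gamma(G)\le\lfloor n/3\rfloor$.
\end{theorem}

In this paper, we give a much shorter proof of Theorem~\ref{thm:main}. Like~\cite{CSZ}, it uses the marked graphs and vertex weights of Dorbec and Henning, and bounds the \emph{surplus} of a graph, which is its weight minus twelve times its marked domination number. For connected graphs of minimum degree at least two, Cheng, Shen, and Zhang show that the surplus is at least $0$, and at least $2$ if there is a mark. A $7$-cycle and a marked $8$-cycle miss these bounds by one, and must be tracked through several dozen reductions.

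We lower the two bounds to $-1$ and $1$. The exceptions disappear, the difference of two that drives the induction remains, and divisibility recovers the lost unit for cubic graphs. The price is that every unmarked component left by a deletion may now cost one unit. We control this loss by observing that, in a component of small surplus, marking a vertex of degree two must lower the domination number (Lemma~\ref{lem:bridge} and Claim~\ref{cl:tight}). A second saving comes from applying one structural lemma to graphs that have already been reduced (Lemma~\ref{lem:plain}). Fewer than twenty reductions remain.

The idea of asking for extra surplus in the presence of a mark is due to Cheng, Shen, and Zhang. Lemma~\ref{lem:leaf} is a form of one of their leaf estimates, and the final rounding argument is theirs. Several of the individual deletions, including those in Claim~\ref{cl:nomark} and Steps~1 and~3, occur in~\cite{CSZ} or~\cite{DH}. No result of either paper is assumed.

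Section~\ref{sec2} sets up the induction and proves three lemmas. In Section~\ref{sec3}, we show that a minimum counterexample has no marks. In Section~\ref{sec4}, we exclude its vertices of degree two and then treat the cubic case.

\section{A surplus bound for marked graphs}\label{sec2}

Throughout, a \emph{marked graph} has maximum degree at most three and girth at least six, and comes with a set of vertices of degree at most two, called \emph{marks}, that includes all isolated vertices. An unmarked vertex is a \emph{leaf}, \emph{thin}, or \emph{cubic} according as its degree is one, two, or three. In particular, a mark is never called a leaf. The weights of~\cite{DH} are
\[
8\ \text{ for a leaf},\qquad 5\ \text{ for a thin vertex},\qquad 4\ \text{ for a cubic vertex or a mark}.
\]
For a marked graph $F$, let $w(F)$ be the sum of the weights, and let $\gd(F)$ be the least number of vertices, marked or not, that together dominate all unmarked vertices. The \emph{surplus} of $F$ is
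\[
\sigma(F)=w(F)-12\gd(F).
\]
It is additive over components. We call $F$ \emph{plain} if it is connected and has neither marks nor leaves.

\begin{proposition}\label{prop}
Let $G$ be a connected marked graph without leaves. Then $\sigma(G)\ge-1$, and $\sigma(G)\ge1$ if $G$ has a mark.
\end{proposition}

A connected cubic graph with $n$ vertices and girth at least six has surplus $4(n-3\gamma(G))$. If this multiple of four is at least $-1$, then it is nonnegative. Hence Theorem~\ref{thm:main} follows by applying Proposition~\ref{prop} to each component.

From now on, $G$ is a counterexample to Proposition~\ref{prop} with as few vertices as possible. Thus $\sigma(G)\le0$, and $\sigma(G)\le-2$ if $G$ is plain.

A \emph{reduction} of a marked graph $F$ consists of a nonempty set $R\subseteq V(F)$ and a set $S\subseteq R$ that dominates the unmarked vertices of $R$. Its \emph{remainder} $H$ is obtained from $F-R$ by keeping the old marks and marking all surviving neighbors of $S$. Its \emph{gain} is $g=w(F)-w(H)-12|S|$. Since $\gd(F)\le|S|+\gd(H)$, we have
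\begin{equation}\label{eq:gain}
\sigma(F)\ge g+\sigma(H).
\end{equation}
The letters $g$ and $H$ refer to the reduction under discussion, and we use~\eqref{eq:gain} without further mention.

To estimate $g$, start with $w(R)-12|S|$, where $w(R)$ is measured in $F$, and subtract the increases in weight outside $R$. Only neighbors of $R\setminus S$ that stay unmarked become heavier. The increase is $1$ for a cubic vertex that loses one edge. It is $3$ for a thin vertex that loses one edge and $4$ for a cubic vertex that loses two; in these two cases the vertex becomes a leaf. None of our reductions isolates an unmarked vertex.

\begin{lemma}\label{lem:leaf}
Let $F$ be a connected marked graph with exactly one leaf and with $|V(F)|<|V(G)|$. Then $\sigma(F)\ge0$, and $\sigma(F)\ge1$ unless $F=K_2$.
\end{lemma}

\begin{proof}
Let $u$ be the leaf and $v$ its neighbor. The reduction $R=\{u,v\}$, $S=\{v\}$ has $g\ge8+4-12=0$. Each component of $H$ has a mark and no leaf, so its surplus is positive by the minimality of $G$. There is at least one component unless $F=K_2$.
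\end{proof}

Call a plain graph \emph{tight} if its surplus is $-1$, and let $\tau(H)$ count the tight components of $H$. The graph $K_2$ in Lemma~\ref{lem:leaf} has one leaf and one mark. Therefore, if $H$ is smaller than $G$ and has at most one leaf, then minimality and Lemma~\ref{lem:leaf} give
\begin{equation}\label{eq:rem}
\sigma(H)\ge
\begin{cases}
1-\tau(H)&\text{if the numbers of marks and of leaves in $H$ differ,}\\
-\tau(H)&\text{in all cases.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:bridge}
Let $F$ be a connected marked graph with $\delta(F)\ge2$ and $|V(F)|\le|V(G)|$. If $F$ has a bridge, then $\sigma(F)\ge2$.
\end{lemma}

\begin{proof}
Let $xy$ be a bridge, let $X$ and $Y$ be the components of $F-xy$ containing $x$ and $y$, and let $w_X$ and $w_Y$ be the weights of their vertex sets in $F$. If $x$ is marked or cubic in $F$, then $w(X)\le w_X+1$ and $\sigma(X)\ge-1$. If $x$ is thin, then $w(X)=w_X+3$, and $\sigma(X)\ge1$ by Lemma~\ref{lem:leaf}, since $\delta(F)\ge2$ excludes $X=K_2$. In either case
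\[
12\gd(X)\le w_X+2.
\]

If $12\gd(X)<w_X$ and $12\gd(Y)<w_Y$, then $\sigma(F)\ge2$. By symmetry, we may therefore assume $12\gd(X)\ge w_X$. Let $X^*$ be $X$ with $x$ marked. By minimality, $12\gd(X^*)<w(X^*)\le w_X\le12\gd(X)$. As domination numbers are integers,
\[
12\gd(X^*)\le12\gd(X)-12\le w_X-10.
\]
Now take $R=S=\{y\}$. One component of the remainder is $X^*$. The others have total weight at most $w_Y-4$, and each has a mark and no leaf. Hence
\[
12\gd(F)\le12+(w_X-10)+(w_Y-4)=w(F)-2.\qedhere
\]
\end{proof}

When a connected bridgeless graph is reduced, each component of $H$ is joined to $R$ by at least two edges. In particular, $H$ is connected if only two or three edges leave $R$.

\begin{lemma}\label{lem:plain}
Let $F$ be a plain graph with $|V(F)|\le|V(G)|$ and $\sigma(F)\le0$.
\begin{enumerate}
\item If $\sigma(F)<0$ and $F\ne C_7$, then $F$ has no path of three thin vertices.
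\item Let $xuyrs$ be a path in which $x,y$ are cubic and $u,r$ are thin. Then $s$ is thin. Moreover, if $N(s)=\{r,t\}$, then no thin vertex outside $\{u,r,s\}$ is adjacent to $y$ or $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bridge}, $F$ is bridgeless.

\emph{Part \textup{(i)}.} The surplus $5n-12\lceil n/3\rceil$ of $C_n$ is nonnegative for $n=6$ and for $n\ge8$, so $F$ is not a cycle. If the assertion fails, there is thus a path $xabcy$ with $x$ cubic and $a,b,c$ thin. Take $R=\{a,b,c\}$ and $S=\{b\}$. Then $H$ is connected. If $y$ is cubic, then $g=1$ and $\sigma(H)\ge-1$. If $y$ is thin, then $g=-1$, and $\sigma(H)\ge1$ by Lemma~\ref{lem:leaf}. Both cases contradict $\sigma(F)<0$.

\emph{Part \textup{(ii)}.} If $s$ is cubic, take $R=\{u,y,r\}$ and $S=\{y\}$. Then $g\ge14-12-2=0$, and $H$ is connected with a mark and no leaf. This gives $\sigma(F)\ge1$, so $s$ is thin.

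Suppose a thin vertex $z\notin\{u,r,s\}$ is adjacent to $y$ or $t$, and let $z'$ be its other neighbor. Take $R=\{u,y,r,s,t,z\}$ and $S=\{y,t\}$. By girth and since $z\ne x$, these six vertices are distinct and induce a tree. The only edges from $R\setminus S$ to $H$ are $ux$ and $zz'$, and $w(R)-12|S|$ equals the weight of $t$.

If $H$ has no leaf, then $g\ge4-2=2$ and $\tau(H)\le1$. Otherwise $z'$ is the only leaf, and the increases total at most $4$, even when $z'=x$. In this case $\tau(H)=0$, because a tight component could be joined to $R$ only by $ux$. If $t$ is thin, then $g\ge1$. If $t$ is cubic, then $g\ge0$ and $H$ has two marks, since $y$ and $t$ have no common neighbor. In every case~\eqref{eq:rem} gives $\sigma(F)\ge1$, a contradiction.
\end{proof}

\section{Marks in a minimum counterexample}\label{sec3}

We now turn to $G$ itself. Recall that any reduction with $g+\sigma(H)\ge1$ is a contradiction.

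\begin{claim}\label{cl:basic}
The graph $G$ is bridgeless, and every mark has two thin neighbors.
\end{claim}

\begin{proof}
A single mark has surplus $4$, so $G\ne K_1$. For a mark $m$, consider the reduction $R=\{m\}$, $S=\emptyset$. Suppose $m$ has degree one, so that $H$ is connected. If its neighbor is thin, then $g=1$ and $\sigma(H)\ge0$. Otherwise $g\ge3$ and $\sigma(H)\ge-1$. Hence $\delta(G)\ge2$, and $G$ is bridgeless by Lemma~\ref{lem:bridge}.

Thus $m$ has degree two, and $H$ is again connected. If neither neighbor of $m$ is thin, then $g\ge2$ and $\sigma(H)\ge-1$. If one is thin and the other is marked, then $g=1$ and $\sigma(H)\ge0$. If one is thin and the other is cubic, then $g=0$ and $H\ne K_2$, so $\sigma(H)\ge1$.
\end{proof}

\begin{claim}\label{cl:tight}
Suppose a reduction of $G$ leaves a tight component $K$, joined to $R$ by $j$ edges.
\begin{enumerate}
\item If $j=2$, then neither edge ends at a cubic vertex of $R$.
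\item If $j=3$ and $G$ is plain, then not all three edges end at cubic vertices of $R$.
\end{enumerate}
\end{claim}

\begin{proof}
If either assertion fails, we can choose $x\in R$ so that $i\ge1$ of the $j$ edges end at $x$ and the others end at distinct cubic vertices of $R$. Let $K^*$ be $K$ with one neighbor of $x$ marked. By minimality, $12\gd(K^*)<w(K^*)<w(K)<12\gamma(K)$. Thus $x$ and an optimal set for $K^*$ form a set $S'$ that dominates $R'=V(K)\cup\{x\}$ and satisfies $12|S'|\le12\gamma(K)=w(K)+1$. The weight of $V(K)$ in $G$ is $w(K)-j$, so the reduction $(R',S')$ has gain
\[
g'\ge(w(K)-j+4)-(w(K)+1)-(j-i)=3-2j+i.
\]

Its remainder $H'$ has no leaf. A tight component of $H'$ would be joined to $R'$ by at most $j-1$ edges, all ending in $K$ at cubic vertices of $G$. For $j=2$ this would give a bridge. For $j=3$, which we treat after (i), it would give a bridge or contradict (i). Hence $\tau(H')=0$. If $i=1$, then $x$ has a neighbor outside $K$, so $H'$ has a mark. By~\eqref{eq:rem}, we obtain $\sigma(G)\ge5-2j$ for every value of $i$. This bound is $1$ in (i) and $-1$ in (ii), contrary to the choice of $G$.
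\end{proof}

By Claim~\ref{cl:basic}, every mark $m$ is the middle vertex of a path $uambv$ with $a$ and $b$ thin. By girth, this path is induced. We use this notation in the next three claims.

\begin{claim}\label{cl:nbrs}
If $u$ is unmarked and $v$ is cubic, then every $y\in N(u)\setminus\{a\}$ is cubic and has a thin neighbor other than $u$.
\end{claim}

\begin{proof}
Suppose this fails for $y$, and take $R=\{y,u,a,m,b,v\}$ and $S=\{u,v\}$. Only neighbors of $y$ can become heavier. If $y$ is cubic, then it has no thin neighbor outside $R$, so $g\ge26-24-2=0$. If $y$ has degree two, then $y$ or $u$ is thin by Claim~\ref{cl:basic}, so $g\ge27-24-3=0$.

A tight component would be joined only to $y$, so $\tau(H)=0$ by Claims~\ref{cl:basic} and~\ref{cl:tight}(i). At least one neighbor of $v$ survives as a mark. If $H$ has a leaf, then the neighbors of $y$ are $u$ and this leaf, so two neighbors of $v$ survive. Thus $H$ has more marks than leaves, and $\sigma(H)\ge1$ by~\eqref{eq:rem}.
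\end{proof}

\begin{claim}\label{cl:ends}
Both $u$ and $v$ are cubic, and $F=G-\{a,m,b\}$ is plain with $\sigma(F)\le0$.
\end{claim}

\begin{proof}
Suppose $u$ is thin. If $v$ has degree two, take $R=\{u,a,m,b,v\}$ and $S=\{u,v\}$. Either $v$ is thin and $w(R)=24$, or $v$ is marked, $w(R)=23$, and the thin neighbor of $v$ outside $R$ loses one unit on being marked. Thus $g\ge0$. The remainder is nonempty, and each of its components has a mark and no leaf, a contradiction.

So $v$ is cubic. By Claim~\ref{cl:nbrs}, the neighbor $y\ne a$ of $u$ satisfies $N(y)=\{u,r,t\}$ with $r$ thin, say $N(r)=\{y,s\}$. Take $R=\{r,y,u,a,m,b\}$ and $S=\{y,m\}$. Only $v$ and $s$ can become heavier, by at most $4$ in total even if they coincide. Hence $g\ge28-24-4=0$. Three edges leave $R$, so $H$ is connected. It has the mark $t$ and at most one leaf, and $H\ne K_2$ because $s$ and $t$ are distinct and nonadjacent. Thus $\sigma(H)\ge1$, again a contradiction.

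By symmetry, neither $u$ nor $v$ is thin. The reduction $R=\{a,m,b\}$, $S=\{m\}$ therefore has $g\ge14-12-2=0$, and its remainder $F$ is connected and has no leaf. Since $\sigma(F)\le\sigma(G)\le0$, minimality shows that $F$ has no mark. In particular, $u$ and $v$ are cubic in $G$.
\end{proof}

\begin{claim}\label{cl:nomark}
The graph $G$ is plain.
\end{claim}

\begin{proof}
Suppose $G$ has a mark $m$, and let $F$ be as in Claim~\ref{cl:ends}. In $F$, the vertices $u$ and $v$ are thin, and all their neighbors are cubic by Claim~\ref{cl:nbrs} applied from both ends. Let $y_1,y_2$ be the neighbors of $u$ in $F$. By the same claim, $y_i$ has a neighbor $r_i$ that is thin in $G$. Write $N(y_i)=\{u,r_i,f_i\}$ and $N(r_i)=\{y_i,s_i\}$; all these vertices lie in $F$. Lemma~\ref{lem:plain}(ii), applied to the path $y_{3-i}\,u\,y_i\,r_i\,s_i$, shows that $s_i$ is thin and $f_i$ is cubic in $F$. Since $s_i$ is adjacent to $r_i$, it is neither $u$ nor $v$, so it is also thin in $G$.

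Reduce $G$ with
\[
R=\{u,a,m,b,v,y_1,y_2,r_1,r_2,s_1,s_2\},\qquad S=\{u,v,s_1,s_2\}.
\]
By girth, the only possible repetition in this list is $s_1=s_2$. Thus $(w(R),|S|)$ is $(50,4)$ or $(45,3)$. The only edges from $R\setminus S$ to $H$ are $y_1f_1$ and $y_2f_2$, and $f_1\ne f_2$. Hence $g\ge0$, $H$ has no leaf, and $\tau(H)=0$ by Claims~\ref{cl:basic} and~\ref{cl:tight}(i). Finally, $v\notin\{u,r_i,f_i\}$, so the two cubic neighbors of $v$ differ from $y_1,y_2$ and survive as marks. Now~\eqref{eq:rem} gives $\sigma(H)\ge1$, a contradiction.
\end{proof}

\section{Conclusion of the proof}\label{sec4}

\begin{proof}[Proof of Proposition~\ref{prop}]
We now know that $G$ is plain and bridgeless, with $\sigma(G)\le-2$. A reduction with $g+\sigma(H)\ge-1$ is therefore a contradiction. Since $\sigma(C_7)=-1$, Lemma~\ref{lem:plain}(i) applies to $G$. Thus each thin vertex lies on a path with cubic ends whose interior consists of one or two thin vertices. Following~\cite{DH}, we call such a path \emph{green} or \emph{red}, respectively.

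\medskip
\noindent\emph{Step 1. If $uhv$ is green, then every $y\in N(v)\setminus\{h\}$ is cubic and has a thin neighbor.}\par\nopagebreak

Suppose this fails for $y$, and write $N(v)=\{h,y,t\}$. Take $R=\{h,v,y\}$ and $S=\{v\}$, so that $t$ becomes a mark. If $y$ is thin, then $g\ge14-12-(1+3)=-2$. Here $H$ is connected, has at most one leaf, and contains the thin vertex $u$, so $\sigma(H)\ge1$.

If $y$ is cubic with no thin neighbor, then $g\ge13-12-3=-2$ and $H$ has no leaf. Four edges leave $R$, and at least two of them go to the component of $t$. A tight component would receive exactly two, at least one of them from $y$, contrary to Claim~\ref{cl:tight}(i). Hence again $\sigma(H)\ge1$, and both cases are contradictory.

\medskip
\noindent\emph{Step 2. The graph $G$ has no red path.}\par\nopagebreak

Suppose it has one. If every end of a red path is an end of at least two, let $S$ be the set of these ends and $R$ the set of all vertices on red paths. There are at least $|S|$ red paths, so $g\ge4|S|+10|S|-12|S|>0$. Every component of $H$ has a mark and no leaf, a contradiction.

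We may thus choose a red path $xrsv$ such that $x$ lies on no other red path. By Step~1, neither $x$ nor $v$ lies on a green path. In particular, the two neighbors of $x$ other than $r$ are cubic. The reduction $R=\{x,r,s\}$, $S=\{r\}$ has gain $14-12-3=-1$, and its remainder $F$ is plain with $\sigma(F)\le\sigma(G)+1<0$. Also $F\ne C_7$, since two neighbors of $x$ on a $7$-cycle would give a cycle of length at most five. By Lemma~\ref{lem:plain}(i), $F$ has no path of three thin vertices. But $v$ and the two cubic neighbors of $x$ become thin in $F$, so none of them lies on a red path other than $xrsv$.

It follows that the same argument applies with $x$ and $v$ interchanged. Hence the neighbors $y_1,y_2$ of $v$ other than $s$ are cubic and lie on no red path. By girth, they remain cubic in $F$.

Suppose $y_1hu$ is a green path of $G$. Then $u\ne x$, so $y_2vy_1hu$ is a path of $F$. By Lemma~\ref{lem:plain}(ii), $u$ is thin in $F$, and its neighbor $t\ne h$ in $F$ has no thin neighbor in $F$ outside $\{v,h,u\}$. On the other hand, Step~1 gives a neighbor $z$ of $t$ that is thin in $G$, so $z\notin\{u,v,x\}$. Girth gives $z\ne h$ and $t\ne v$, and then $z\notin\{r,s\}$ because $t\in V(F)\setminus\{v\}$. Thus $z$ is a thin vertex of $F$ outside $\{v,h,u\}$, a contradiction. The same holds for $y_2$, so neither $y_1$ nor $y_2$ has a thin neighbor in $G$.

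Now reduce $G$ with $R=\{v,s,y_1,y_2\}$ and $S=\{v\}$. The five edges leaving $R$ end at $r$ and at four distinct cubic vertices, so $g=17-12-(3+4)=-2$. The remainder has the single leaf $r$ and no mark. At least two of the five edges go to the component of $r$. A tight component would therefore receive two or three, all from $y_1$ and $y_2$, contrary to Claim~\ref{cl:tight}. By~\eqref{eq:rem}, $\sigma(H)\ge1$, a contradiction.

\medskip
\noindent\emph{Step 3. The graph $G$ has no green path.}\par\nopagebreak

By Steps~1 and~2, each end of a green path lies on just one green path, and its two cubic neighbors are again ends of green paths. If there are $k\ge1$ green paths, then by connectedness they partition $V(G)$. Their middle vertices dominate $G$, so $\sigma(G)\ge13k-12k>0$, a contradiction.

\medskip
It remains that $G$ is cubic. Choose any vertex $v$, and take $R=\{v\}\cup N(v)$ and $S=\{v\}$. Six edges leave $R$, and by girth their other ends are distinct. Hence $g=16-12-6=-2$ and $H$ has no leaf. By Claims~\ref{cl:basic} and~\ref{cl:tight}, a tight component receives at least four of these edges, so $\tau(H)\le1$ and $\sigma(G)\ge-3$. Since $\sigma(G)=4|V(G)|-12\gamma(G)$ is a multiple of four, we obtain $\sigma(G)\ge0$. This last contradiction establishes Proposition~\ref{prop}, and with it Theorem~\ref{thm:main}.
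\end{proof}

\end{document}
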